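\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Bispectrality of the $AG_2$ Calogero--Moser--Sutherland system\\ via difference shift operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feigin and Vrabec proved that the Calogero--Moser--Sutherland operator of type $AG_2$ has a Baker--Akhiezer eigenfunction, which also satisfies two explicit difference equations in the spectral variable. We give a short self-contained proof. It uses two seven-term difference operators that map the quasi-invariants of $G_2$ and of $AG_2$ into each other. Both dual operators are built from this pair, so they preserve the quasi-invariants automatically.
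\end{abstract}

\section{Introduction}

For integer multiplicities, the Calogero--Moser--Sutherland (CMS) operator of a root system has an elementary eigenfunction $\psi(z,x)=P(z,x)e^{\IP zx}$, with $P$ polynomial in $z$. This is the Baker--Akhiezer (BA) function of Chalykh, Styrkas and Veselov \cite{CV,CSV}. Chalykh showed in \cite{Ch00} that $\psi$ is also an eigenfunction of rational Macdonald--Ruijsenaars operators acting in $z$. This is a form of the bispectrality of Duistermaat and Gr\"unbaum \cite{DG}. His method, a difference analogue of a formula of Berest \cite{Be}, produces $\psi$ by iterating an operator that preserves a ring of quasi-invariants. It was applied to deformed root systems in \cite{Ch00,F05,MRV}.

The planar configuration $AG_2$ was found by Fairley and Feigin. Feigin and Vrabec related its CMS operator to a CMS operator of type $G_2$ by a third-order differential intertwiner \cite{FV19}. In \cite{FV22}, they constructed the BA function and two dual operators $\cD_1,\cD_2$; see also the thesis \cite{V}, where trigonometric versions of these operators are obtained from double affine Hecke algebras. The hardest step in \cite{FV22} is to show that $\cD_1$ and $\cD_2$, which have $13$ and $19$ terms, preserve the quasi-invariants. For this, a general criterion is proved and then checked pole by pole and shift by shift.

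In this paper, we avoid that step. We write down two operators $S,S^*$, with seven terms each, that pass between the quasi-invariants of $G_2$ and those of $AG_2$. This property follows from a parity argument and one residue for each operator. The product $SS^*$ then gives the BA function, and it turns out that
\[
\cD_1=\tfrac18\big(z^2SS^*-2Sz^2S^*+SS^*z^2\big)-SS^*-32 .
\]
The explicit coefficients of $\cD_1$ are deduced from the right-hand side by counting zeros and poles. Two other steps of \cite{FV22} also become shorter. A Wronskian replaces the inductive study of the two highest terms of $\psi$, and a directional derivative replaces the counting argument for its normalisation.

Several ideas are borrowed. The iteration is Chalykh's. The shape of $S$ and $S^*$ is modelled on Macdonald's quasi-minuscule operator \cite{Mac}. Difference shift operators, and conjugation by an anti-invariant such as $\delta$ below, are familiar for root systems (see e.g.\ \cite{Ch02}). The passage from $S^*S$ to $SS^*$ is a bispectral Darboux transformation in the spirit of \cite{DG,BHY,HK}, the use of repeated commutators goes back to \cite{DG}, and the Wronskian is the one in Crum's formula \cite{Cr}. We are not aware of an earlier appearance of $S$ and $S^*$. No result of the cited papers is assumed in the proofs.

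Let us fix the notation. We equip $\C^2$ with the standard bilinear form and write $z^2=\IP zz$. Take vectors with $\beta_1+\beta_2+\beta_3=0$ and $\beta_i^2=1$. (The configuration scaled by $\omega\in\C^\times$ is recovered by substituting $(z/\omega,\omega x)$ for $(z,x)$.) The root system $G_2$ has short roots $\pm\beta_i$ and long roots $\beta_i-\beta_j$. Sums over $\beta$ and over $\alpha$ will run over the six short and the six long roots, respectively. Put
\[
u_\gamma=u_\gamma(z)=\IP\gamma z/\gamma^2,\qquad u_i=u_{\beta_i},\qquad T_\tau f(z)=f(z+\tau),\qquad e^\tau=e^{\IP\tau x}.
\]
Then $u_1+u_2+u_3=0$, and $T_{2\beta_1}$ adds $(2,-1,-1)$ to $(u_1,u_2,u_3)$. The Weyl group $W$ acts on these coordinates by permutations and an overall sign.

The configuration $AG_2$ consists of the vectors $\alpha,\beta,2\beta$, with multiplicities
\[
m_\alpha=m,\qquad m_\beta=k:=3m,\qquad m_{2\beta}=1,
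\]
where $m$ is a positive integer. All other vectors have multiplicity $0$. Fix a positive half $AG_{2,+}\supset G_{2,+}$, and let $n_\gamma=m_\gamma+m_{2\gamma}$ for $\gamma\in G_2$. Up to sign, the CMS operators of $AG_2$ and of $G_2$ with multiplicities $n_\gamma$ are
\[
H=\Delta_x-\sum_{\gamma\in AG_{2,+}}\frac{m_\gamma(m_\gamma+2m_{2\gamma}+1)\gamma^2}{\sinh^2\IP\gamma x},\qquad
H_0=\Delta_x-\sum_{\gamma\in G_{2,+}}\frac{n_\gamma(n_\gamma+1)\gamma^2}{\sinh^2\IP\gamma x}.
\]
Since $4\sinh^{-2}2\xi=\sinh^{-2}\xi-\cosh^{-2}\xi$, we have
\begin{equation}\label{HH0}
H-H_0=2\sum_{i=1}^3\cosh^{-2}\IP{\beta_i}x .
\end{equation}

The paper is organised as follows. Section~\ref{sBA} treats the basic properties of BA functions and ends with the statement of the main result, Theorem~\ref{main}. The operators $S,S^*$ are introduced in Section~\ref{sS} and used to construct $\psi$ in Section~\ref{sC}. In Section~\ref{sD1}, we derive $\cD_1$ and finish the proof. Section~\ref{sD2}, which is not needed for Theorem~\ref{main}, gives the corresponding result for $\cD_2$.

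\section{Baker--Akhiezer functions}\label{sBA}

To each $\gamma\in G_2$ we attach two sets $A_\gamma$, $A^0_\gamma$ of size $n_\gamma$. For long roots $\alpha$ and short roots $\beta$, they are
\[
A_\alpha=A^0_\alpha=\{1,\dots,m\},\qquad A_\beta=\{1,\dots,k,k+2\},\qquad A^0_\beta=\{1,\dots,k,k+1\}.
\]
The ring $\cR$ of quasi-invariants of $AG_2$ consists of the entire functions $f(z)$ with
\begin{equation}\label{qi}
f(z+s\gamma)=f(z-s\gamma)\quad\text{whenever }\IP\gamma z=0,\ \ s\in A_\gamma,\ \ \gamma\in G_2 .
\end{equation}
The sets $A^0_\gamma$ define the ring $\cR_0$ for $G_2$ in the same way. Both rings contain the $W$-invariant polynomials. Put
\[
\pi(z)=\prod_{\gamma\in G_{2,+}}\IP\gamma z^{n_\gamma},\qquad M=\deg\pi=12m+3 .
\]
Below, $P(z,x)$ is a polynomial in $z$ with coefficients meromorphic in $x$, and conditions in $z$ are imposed for generic $x$.

\begin{definition}[\cite{CSV,FV22}]
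A BA function for $AG_2$ is a function $\psi=Pe^{\IP zx}\in\cR$ such that the highest term of $P$ is $\prod_{\gamma\in AG_{2,+}}\IP\gamma z^{m_\gamma}=8\pi$. A BA function $\psi_0$ for $G_2$ is defined with $\cR_0$ in place of $\cR$ and the same highest term.
\end{definition}

We write $O_d$ for a rational function of $z$, possibly depending on $x$, of degree at most $d$. If $h=O_d$, then $\partial_\tau h=O_{d-1}$ and $T_\tau h=h+\partial_\tau h+O_{d-2}$.

Let $w_\gamma(\xi)$ be the Wronskian of the functions $\sinh s\xi$, $s\in A_\gamma$, and let $w_\gamma^0$ be the one for $A^0_\gamma$. The ratio $\sinh s\xi/\sinh\xi$ is a polynomial in $y=\cosh\xi$ whose degree and parity are those of $y^{s-1}$. For $s\in A_\gamma^0$, these ratios therefore span the same space as $1,y,\dots,y^{n_\gamma-1}$. For $s\in A_\beta$, they span the same space as $1,y,\dots,y^{k-1},y^{k+1}$. The Wronskians of these two lists in $y$ are proportional to $1$ and $y$. Hence, up to non-zero constants,
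\begin{equation}\label{wr}
w^0_\gamma=(\sinh\xi)^{n_\gamma(n_\gamma+1)/2},\qquad w_\alpha=w^0_\alpha,\qquad w_\beta=w^0_\beta\cosh\xi .
\end{equation}

\begin{lemma}\label{low}
If $0\ne Pe^{\IP zx}\in\cR$, then $\deg P\ge M$. If the highest term of $P$ is $\pi$, then
\begin{equation}\label{sub}
\frac P\pi=1-\sum_{\gamma\in G_{2,+}}\frac{(\log w_\gamma)'(\IP\gamma x)}{u_\gamma}+O_{-2}.
\end{equation}
The same holds for $\cR_0$ and $w^0_\gamma$.
\end{lemma}

\begin{proof}
Fix $\gamma$, and write $n=n_\gamma$, $\xi=\IP\gamma x$ and $z=u\gamma+t\gamma^\perp$ with $\gamma^\perp$ orthogonal to $\gamma$. Let $t^d$ be the highest power of $t$ in $P$, and let $p(u)=\sum p_ju^j$ be its coefficient. By \eqref{qi}, $p(s)e^{s\xi}=p(-s)e^{-s\xi}$, that is,
\[
\sum_j p_j\,\partial_\xi^j\sinh s\xi=0,\qquad s\in A_\gamma .
\]
As $w_\gamma(\xi)\ne0$, we get $\deg p\ge n$, so $d\le\deg P-n$. Thus the homogeneous components $P_0,P_1$ of $P$ of degrees $\deg P$ and $\deg P-1$ are divisible by $u^n$ and $u^{n-1}$, respectively. This holds for each $\gamma$, so $\pi$ divides $P_0$.

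If $P_0=\pi$, then $d=M-n$ and $\deg p=n$. The function $P_1/\pi$ has at most a simple pole at $u=0$, with residue $p_{n-1}/p_n$, which equals $-w'_\gamma/w_\gamma$ by Cramer's rule. Adding the sum in \eqref{sub} to $P_1/\pi$ therefore gives a rational function of negative degree without poles, which must be zero.
\end{proof}

\begin{proposition}\label{cms}
If the BA functions $\psi$, $\psi_0$ exist, then they are unique, and $H\psi=z^2\psi$, $H_0\psi_0=z^2\psi_0$.
\end{proposition}

\begin{proof}
Uniqueness follows from the degree bound in Lemma~\ref{low}. By \eqref{sub},
\[
(\Delta_x-z^2)\psi=8\pi\,(U+O_{-1})\,e^{\IP zx},\qquad U=-2\sum_{\gamma\in G_{2,+}}\gamma^2(\log w_\gamma)''(\IP\gamma x),
\]
and $H=\Delta_x-U$ by \eqref{HH0} and \eqref{wr}. So the polynomial part of $(H-z^2)\psi\in\cR$ has degree less than $M$, and it vanishes. The proof for $\psi_0$ is the same.
\end{proof}

We now recall the operator $\cD_1$ of \cite{FV22}. For long roots $\alpha$ and short roots $\beta$, let
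\begin{gather*}
\varphi_{\alpha,1}=\frac{u-m}{u},\qquad
\varphi_{\alpha,2}=\frac{(u-m)(u-m+1)}{u(u+1)},\qquad
\varphi_{\beta,1}=\frac{(u-k-2)(u-k)(u+k+2)}{(u-1)u(u+2)},\\
\varphi_{\beta,2}=\frac{(u-k-2)(u-k+1)}{u(u+1)},\qquad
\varphi_{\beta,3}=\frac{(u-k-2)(u-k)(u-k+2)}{u(u+1)(u+2)} .
\end{gather*}
Then
\begin{equation}\label{D1}
\cD_1=3\sum_\beta a_{2\beta}(T_{2\beta}-1)+\sum_\alpha a_{2\alpha}(T_{2\alpha}-1),\qquad
a_\tau(z)=\prod_{\substack{\gamma\in G_2\\ u_\gamma(\tau)>0}}\varphi_{\gamma,u_\gamma(\tau)}\big(u_\gamma(z)\big).
\end{equation}
We also need the polynomial\footnote{The arXiv text of \cite{FV22} has $s^2\gamma^2$ here. This is a misprint, since the proof there uses that $Q$ vanishes at $u_\gamma=\pm s$; compare \cite{MRV}.}
\[
Q(z)=\prod_{\gamma\in G_{2,+}}\ \prod_{s\in A_\gamma}\big(\IP\gamma z^2-s^2(\gamma^2)^2\big).
\]
Our goal is the main result of \cite{FV22} (see Theorem~5.3 there).

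\begin{theorem}\label{main}
The BA function $\psi$ for $AG_2$ exists and is unique. The operator $\cD_1$ preserves $\cR$, and
\[
H\psi=z^2\psi,\qquad \cD_1\psi=\mu_1\psi,\qquad\text{where}\quad \mu_1(x)=3\sum_\beta(e^{2\beta}-1)+\sum_\alpha(e^{2\alpha}-1).
\]
Moreover, for $X=\cD_1$ and $\mu=\mu_1$,
\begin{equation}\label{formula}
\psi=c(x)^{-1}(X-\mu)^M\big[Q(z)e^{\IP zx}\big],\qquad c(x)=\frac{M!}{8}\prod_{\gamma\in G_{2,+}}\IP{\gamma}{\nabla\mu(x)}^{n_\gamma}.
\end{equation}
\end{theorem}

\section{Shift operators between $G_2$ and $AG_2$}\label{sS}

By a difference operator we mean a finite sum $\sum c_\tau(z)T_\tau$ whose coefficients are rational in $z$ and independent of $x$. Let
\[
S=b_0+\sum_\beta b_{2\beta}T_{2\beta},\qquad S^*=b^*_0+\sum_\beta b^*_{2\beta}T_{2\beta}
\]
be the $W$-invariant difference operators with
\begin{align*}
b_{2\beta_1}&=\frac{(u_1-k)(u_1-k-2)}{u_1(u_1+1)}\prod_{j=2,3}\frac{(u_j+k+2)(u_1-u_j-k)}{u_j(u_1-u_j)},
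& b_0&=2\prod_{i=1}^3\frac{u_i^2-(k+2)^2}{u_i^2-1},\\
b^*_{2\beta_1}&=\frac{(u_1-k+1)(u_1-k-1)}{u_1(u_1+1)}\prod_{j=2,3}\frac{(u_j+k)(u_1-u_j-k)}{u_j(u_1-u_j)},
& b^*_0&=2\prod_{i=1}^3\frac{u_i^2-(k+1)^2}{u_i^2-1}.
\end{align*}
Put $\delta_\gamma(u)=u\prod_{s\in A_\gamma}(u^2-s^2)$, and define $\delta^0_\gamma$ likewise from $A^0_\gamma$. Condition \eqref{qi} for a root $\gamma$ says that the odd part of $f$, with respect to the reflection in $\gamma$, is divisible by $\delta_\gamma(u_\gamma)$.

\begin{theorem}\label{shift}
We have $S(\cR_0)\subset\cR$ and $S^*(\cR)\subset\cR_0$.
\end{theorem}

\begin{proof}
We write the argument for $S$. For $S^*$, interchange $\delta_\gamma$ and $\delta_\gamma^0$; the data for both operators are listed below. Fix a root $\gamma$ and put $u=u_\gamma$. Any $f\in\cR_0$ equals $f_0+\delta^0_\gamma(u)f_1$, where $f_0,f_1$ are entire and even under the reflection in $\gamma$. Then
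\[
Sf=Sf_0+\delta_\gamma(u)\,\widetilde Sf_1,\qquad
\widetilde S=\sum_\tau b_\tau\,\frac{\delta^0_\gamma(u+u_\gamma(\tau))}{\delta_\gamma(u)}\,T_\tau ,
\]
and both $Sf_0$ and $\widetilde Sf_1$ are even. It suffices to show that these two functions have no poles along the lines $u=\mathrm{const}$. Once this is known for all $\gamma$, the function $Sf$ is entire and its odd parts are divisible as required.

The factors of $\delta_\gamma(u)$ that are missing from $\delta^0_\gamma(u+n)$, where $n=u_\gamma(\tau)$, are as follows (for $n<0$, replace $\gamma$ by $-\gamma$):
\[
\begin{array}{c|ccc|cc}
&\multicolumn{3}{c|}{\gamma\text{ short}}&\multicolumn{2}{c}{\gamma\text{ long}}\\
& n=0& n=1& n=2& n=0& n=1\\ \hline
S& u^2-(k+2)^2& u-k-2&(u-k)(u-k-2)&1&u-m\\
S^*& u^2-(k+1)^2& u-k&(u-k+1)(u-k-1)&1&u-m
\end{array}
\]
They all occur in the numerator of $b_\tau$. Indeed, for $\tau=2\beta_1$ we have $n=2$ for $\gamma=\beta_1$ and $n=1$ for $\gamma=-\beta_j,\ \beta_1-\beta_j$, and $u_1-u_j-k=3(u_{\beta_1-\beta_j}-m)$. So the denominators of $S$ also serve for $\widetilde S$. The only possible poles are therefore simple ones, at $u=0$ and, for short $\gamma$, at $u=\pm1$.

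An even function cannot have a simple pole at $u=0$. By symmetry, it remains to consider $\gamma=\beta_1$ and the line $u_1=-1$, where only the terms $\tau=0$ and $\tau=2\beta_1$ are singular. On this line, $z+2\beta_1$ is the reflection of $z$, so an even function takes equal values at the two points. The ratios $\delta^0_\gamma(u)/\delta_\gamma(u)$ and $\delta^0_\gamma(u+2)/\delta_\gamma(u)$ also have the same finite value there, because $\delta_\gamma,\delta^0_\gamma$ are odd with simple zeros at $\pm1$. Hence we only need the residues of $b_0$ and $b_{2\beta_1}$ to cancel. On the line we have $u_2+u_3=1$, so $\prod_{j=2,3}(u_j-r)=\prod_{j=2,3}(u_j+r-1)$ for every $r$. This gives
\begin{align*}
\res_{u_1=-1}b_0&=(k+1)(k+3)\prod_{j=2,3}\frac{(u_j+k+2)(u_j+k+1)}{u_j(u_j+1)}=-\res_{u_1=-1}b_{2\beta_1},\\
\res_{u_1=-1}b^*_0&=k(k+2)\prod_{j=2,3}\frac{(u_j+k+1)(u_j+k)}{u_j(u_j+1)}=-\res_{u_1=-1}b^*_{2\beta_1}.\qedhere
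\end{align*}
\end{proof}

\section{Construction of the Baker--Akhiezer function}\label{sC}

Let $\mu(x)=\sum\kappa_\tau e^\tau$ be a finite sum with constant coefficients. We say that a difference operator $X$ has \emph{type} $\mu$ if
\[
\pi^{-1}\circ X\circ\pi=\sum_\tau(\kappa_\tau+O_{-2})\,T_\tau .
\]
The coefficients of $X$ are then $\kappa_\tau+O_{-1}$. If $X$ also preserves $\cR$, then $X[1]$ is a polynomial, so $X[1]=\mu(0)$. Part 1 of the next Lemma is Chalykh's iteration.

\begin{lemma}\label{iter}
\begin{enumerate}
\item Suppose that $X$ preserves $\cR$ and has type $\mu$, where $\mu$ is $W$-invariant and non-constant. Then \eqref{formula} defines the BA function for $AG_2$, and $X\psi=\mu\psi$.
\item Conversely, if the BA function satisfies $X\psi=\mu\psi$, then $X$ has type $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $v=\nabla\mu=\sum\kappa_\tau e^\tau\tau$. For any $h=O_d$, the definition of type gives
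\[
(X-\mu)\big[\pi h\,e^{\IP zx}\big]=\pi\,(\partial_vh+O_{d-2})\,e^{\IP zx},
\]
where $\partial_v$ acts in $z$. Starting from $h=Q/\pi=\pi+O_{M-1}$, we get
\[
(X-\mu)^j\big[Qe^{\IP zx}\big]=\pi\,(\partial_v^j\pi+O_{M-j-1})\,e^{\IP zx}.
\]
The function $Qe^{\IP zx}$ lies in $\cR$, since both sides of \eqref{qi} vanish for it. So all these functions lie in $\cR$, and the rational factors in front of the exponential are polynomials. For $j=M$, we have $\partial_v^M\pi=M!\,\pi(v)=8c(x)$. This is not identically zero: if $\IP\gamma v\equiv0$ for one root, then the same holds on its $W$-orbit, and $\mu$ is constant. Hence \eqref{formula} is the BA function. For $j=M+1$, the degree is less than $M$, so $(X-\mu)\psi=0$ by Lemma~\ref{low}.

2. Write $\pi^{-1}\circ X\circ\pi=\sum(\kappa_\tau+h_\tau)T_\tau$ and $\psi=8\pi\phi\,e^{\IP zx}$. Since $\phi=1+O_{-1}$, we have $T_\tau\phi/\phi=1+O_{-2}$. The equation becomes $\sum h_\tau e^\tau(1+O_{-2})=O_{-2}$. If $\max_\tau\deg h_\tau>-2$, then the terms of highest degree give a non-trivial linear relation between the $e^\tau$ with coefficients independent of $x$, which is impossible.
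\end{proof}

\begin{theorem}\label{exist}
The BA functions $\psi$ and $\psi_0$ exist, and
\begin{equation}\label{darboux}
S\psi_0=F\psi,\qquad S^*\psi=F\psi_0,\qquad\text{where}\quad F=2+\sum_\beta e^{2\beta}=8\prod_{i=1}^3\cosh\IP{\beta_i}x .
\end{equation}
\end{theorem}

\begin{proof}
We have
\[
\frac{T_{2\beta_1}\pi}{\pi}=1+(k+1)\Big(\frac2{u_1}-\frac1{u_2}-\frac1{u_3}\Big)+\frac k{u_1-u_2}+\frac k{u_1-u_3}+O_{-2}.
\]
Multiplying by $b_{2\beta_1}$ and by $b^*_{2\beta_1}$, we find
\[
\pi^{-1}\circ S\circ\pi=\sum_\sigma\epsilon_\sigma(1-\theta_\sigma+O_{-2})T_\sigma,\qquad
\pi^{-1}\circ S^*\circ\pi=\sum_\tau\epsilon_\tau(1+\theta_\tau+O_{-2})T_\tau .
\]
Here $\epsilon_0=2$, $\epsilon_{2\beta}=1$, $\theta_0=0$, and the $\theta_{2\beta}$ are the $W$-images of $\theta_{2\beta_1}=u_1^{-1}-u_2^{-1}-u_3^{-1}$. In the product, the terms $\epsilon_\sigma\epsilon_\tau(\theta_\tau-\theta_\sigma)T_{\sigma+\tau}$ cancel under $\sigma\leftrightarrow\tau$. Thus $SS^*$ has type $F^2$, and it preserves $\cR$ by Theorem~\ref{shift}. By Lemma~\ref{iter}, $\psi$ exists and $SS^*\psi=F^2\psi$. The function $F^{-1}S^*\psi$ lies in $\cR_0$ and has highest term $8\pi$, so it is $\psi_0$. This gives \eqref{darboux}.
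\end{proof}

\section{The dual difference operator}\label{sD1}

We first show that preservation of $\cR$ restricts the zeros and poles of the coefficients of an operator. Let $\Sigma\subset\C^2$ be a finite set, $\tau\in\Sigma$ and $\gamma\in G_2$. Let $N_{\gamma,\tau}(u)$ be the product of the linear factors of $\delta_\gamma(u)$ that do not divide $\delta_\gamma(u+u_\gamma(\tau))$, and let
\[
B_{\gamma,\tau}(u)=\prod_{\sigma\in\Sigma\cap(\tau+\C\gamma),\ \sigma\ne\tau}\Big(u+\frac{u_\gamma(\tau)+u_\gamma(\sigma)}2\Big).
\]
Put $N_\tau=\prod N_{\gamma,\tau}(u_\gamma)$ and $B_\tau=\prod B_{\gamma,\tau}(u_\gamma)$, with one root $\gamma$ taken from each pair $\pm\gamma$. This choice affects only signs.

\begin{lemma}\label{rigid}
Let $X=\sum_{\tau\in\Sigma}c_\tau T_\tau$ be a $W$-invariant difference operator preserving $\cR$, whose coefficients have poles only along lines $u_\gamma=\mathrm{const}$, $\gamma\in G_2$. Then $c_\tau$ is a polynomial multiple of $N_\tau/B_\tau$.
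\end{lemma}

\begin{proof}
Expand $\prod_{\sigma\ne\tau}\big(t-(z+\sigma)^2\big)=\sum_jq_j(z)t^j$. Each $X[(z^2)^j]$ is a polynomial, and hence so is
\[
\sum_jq_j\,X[(z^2)^j]=c_\tau\prod_{\sigma\ne\tau}\big((z+\tau)^2-(z+\sigma)^2\big)=c_\tau\prod_{\sigma\ne\tau}\IP{\tau-\sigma}{2z+\tau+\sigma}.
\]
Only the factors with $\tau-\sigma$ parallel to a root can cancel poles of $c_\tau$. So $c_\tau B_\tau$ is a polynomial.

The polynomial $\delta=\prod_{\gamma\in G_{2,+}}\delta_\gamma(u_\gamma)$ lies in $\cR$ and is odd under every reflection in $W$. The same is then true of $X[\delta\cdot(z^2)^j]$, which is therefore divisible by $\delta$. So the argument above also applies to $\delta^{-1}\circ X\circ\delta$, and $c_\tau B_\tau\,\delta(z+\tau)/\delta(z)$ is a polynomial. Hence $N_\tau$ divides $c_\tau B_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence, uniqueness and the equation $H\psi=z^2\psi$ are given by Theorem~\ref{exist} and Proposition~\ref{cms}. Consider the $W$-invariant operator
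\[
E=\tfrac18\big(z^2SS^*-2Sz^2S^*+SS^*z^2\big)-SS^* .
\]
It preserves $\cR$ by Theorem~\ref{shift}. We find its eigenvalue on $\psi$ and then its coefficients.

Operators in $z$ commute with operators in $x$. So by \eqref{darboux} and Proposition~\ref{cms}, the bracket acts on $\psi$ as
\[
F^2H-2FH_0F+HF^2=[[H,F],F]+2F^2(H-H_0)=2(\nabla F)^2+2F^2(H-H_0),
\]
which is multiplication by a function. Put $\chi_1=\sum_\beta e^{2\beta}$, $\chi_2=\sum_\alpha e^{2\alpha}$ and $\chi_3=\sum_\beta e^{4\beta}$. Multiplying out, with the help of \eqref{HH0}, we get
\[
F^2=\chi_3+2\chi_2+6\chi_1+10,\quad \tfrac14(\nabla F)^2=\chi_3+\chi_2-\chi_1-6,\quad \tfrac14F^2(H-H_0)=2\chi_2+10\chi_1+24 .
\]
Hence $E\psi=(\chi_2+3\chi_1+8)\psi=(\mu_1+32)\psi$. By Lemma~\ref{iter}, the operator $X=E-32$ has type $\mu_1$, and \eqref{formula} holds for it. It remains to show that $X=\cD_1$.

The shifts occurring in $X$ are among $0,2\beta,2\alpha,4\beta$. The coefficient of $T_{4\beta}$ contains the factor $\frac18\big(z^2-2(z+2\beta)^2+(z+4\beta)^2\big)-1=0$. So Lemma~\ref{rigid} applies with $\Sigma=2G_2\cup\{0\}$, and the sets $\Sigma\cap(\tau+\C\gamma)$ are the doubled root strings of $G_2$. Let $\tau\ne0$, and choose the signs of the roots $\gamma$ so that $n=u_\gamma(\tau)\ge0$. If $n=0$, then $N_{\gamma,\tau}=B_{\gamma,\tau}=1$. Otherwise we have
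\[
\begin{array}{l|cc|ccc}
&\multicolumn{2}{c|}{\gamma\text{ long}}&\multicolumn{3}{c}{\gamma\text{ short}}\\
&n=1&n=2&n=1&n=2&n=3\\ \hline
u_\gamma(\sigma),\ \sigma\ne\tau&-1&0,\,-2&3,\,-1,\,-3&0,\,-2&1,\,-1,\,-3\\
\text{zeros of }N_{\gamma,\tau}&m&\ m-1,\,m\ &\ k,\,\pm(k+2)\ &\ k-1,\,k+2\ &\ k-2,\,k,\,k+2
\end{array}
\]
In each column, $N_{\gamma,\tau}/B_{\gamma,\tau}=\varphi_{\gamma,n}$. So the coefficient of $T_\tau$ in $X$ is $p_\tau a_\tau$ for a polynomial $p_\tau$. Since $a_\tau=1+O_{-1}$ and $X$ has type $\mu_1$, we get $p_{2\beta}=3$ and $p_{2\alpha}=1$. Finally, $X[1]=\mu_1(0)=0$ fixes the coefficient of $T_0$. Thus $X=\cD_1$.
\end{proof}

\section{The second dual operator}\label{sD2}

Define $a_{4\beta}$ by \eqref{D1}, with $\varphi_{\beta,4}(u)=\varphi_{\beta,2}(u)\varphi_{\beta,2}(u+2)$. Put $K=k(k+3)$ and $t=u_2-u_3$. Let $g_\beta$ and $g_\alpha$ be the $W$-images of
\[
g_{\beta_1}=\frac{(u_1+7)(u_1-5)}{(u_1+3)(u_1-1)}\cdot\frac{t^2-25}{t^2-9},\qquad g_{\beta_1-\beta_2}=\frac{u_3^2-49}{u_3^2-1}.
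\]
In this notation, the second operator of \cite{FV22} is
\[
\cD_2=8\sum_\beta a_{4\beta}(T_{4\beta}-1)+K\sum_\beta g_\beta a_{2\beta}(T_{2\beta}-1)+\frac K3\sum_\alpha g_\alpha a_{2\alpha}(T_{2\alpha}-1).
\]
The next statement contains \cite[Theorem 6.3]{FV22}.

\begin{theorem}
We have $\cD_2=8(SS^*-64)+(\frac K3-16)\cD_1$. Consequently, $\cD_2$ preserves $\cR$,
\[
\cD_2\psi=\mu_2\psi\qquad\text{with}\quad\mu_2=8\sum_\beta(e^{4\beta}-1)+\frac K3\mu_1,
\]
and \eqref{formula} holds for $X=\cD_2$, $\mu=\mu_2$.
\end{theorem}

\begin{proof}
The coefficient of $T_\tau$ in $SS^*$ is $c_\tau=\sum_\sigma b_\sigma(z)b^*_{\tau-\sigma}(z+\sigma)$. For $\tau=4\beta$ there is one term, and it equals $a_\tau$. For $\tau=2(\beta_1-\beta_2)$, the terms $\sigma=-2\beta_2,\,2\beta_1$ give
\[
\frac{c_\tau}{a_\tau}=\frac{(u_3-k-2)(u_3+k+1)}{u_3(u_3+1)}+\frac{(u_3+k+2)(u_3-k-1)}{u_3(u_3-1)}=2-\frac{2K}{u_3^2-1}=2+\frac K{24}(g_{\beta_1-\beta_2}-1).
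\]
For $\tau=2\beta_1$, the terms $\sigma=0,\,2\beta_1,\,-2\beta_2,\,-2\beta_3$ give
\begin{align*}
\frac{c_\tau}{a_\tau}={}&\frac{2(u_1+k+2)(u_1-k-1)}{(u_1+1)(u_1-1)}\prod_{j=2,3}\frac{u_j-2}{u_j-1}
+\frac{2(u_1+k+3)(u_1-k)}{(u_1+1)(u_1+3)}\prod_{j=2,3}\frac{u_j+1}{u_j}\\
&+\frac{(u_2+1)(u_3-2)(t+k)(t-k-3)}{(u_2-1)\,u_3\,t\,(t-3)}
+\frac{(u_3+1)(u_2-2)(t-k)(t+k+3)}{(u_3-1)\,u_2\,t\,(t+3)} .
\end{align*}
Apply Lemma~\ref{rigid} with $\Sigma=2AG_2\cup\{0\}$. The new points on the lines $2\beta_1+\C\gamma$ are $\pm4\beta_1$, $-4\beta_2$ and $-4\beta_3$. So the only poles of this sum are simple ones, at $u_1=1$, $u_1=-3$ and $t=\pm3$. Each of them comes from a single term, and the residues are, respectively,
\[
-K\,\frac{t^2-25}{t^2-9},\qquad K\,\frac{t^2-25}{t^2-9},\qquad \mp\frac K3\,\frac{(u_1+7)(u_1-5)}{(u_1+3)(u_1-1)} .
\]
These are the residues of $\frac K8g_{\beta_1}$. As $c_\tau/a_\tau=6+O_{-1}$, we conclude that $c_\tau/a_\tau=6+\frac K8(g_{\beta_1}-1)$.

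Thus the two sides of the claimed identity have the same coefficients for $\tau\neq0$. Both annihilate constants, since $SS^*[1]=F(0)^2=64$, so they are equal. The remaining claims follow from Theorems~\ref{main}, \ref{shift} and \ref{exist} and Lemma~\ref{iter}, because $F^2-64=\sum_\beta(e^{4\beta}-1)+2\mu_1$.
\end{proof}

\end{document}
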